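\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathrm{hol}}
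\newcommand{\mk}{{\underline k}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{An exact criterion for the parametric linearization\\ of skew products of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the linear cocycles $\Lambda$ such that every skew product of contractions with linear part $\Lambda$ is linearizable. The criterion holds in any dimension and over any compact base, in the smooth and holomorphic categories and in every regularity $C^s$, $s>1$. On the whole interior of the set of smoothly linearizable skew products, we construct a canonical linearization whose dependence on the dynamics is smooth tame. We apply this to expanding compact sets.
\end{abstract}

\tableofcontents

\section{Introduction}
A contraction $f$ fixing $0$ is completely understood once we have a change of coordinates $h$ such that
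\[ h\circ f=D_0f\circ h\;. \]
Poincar\'e in the analytic case, and Sternberg \cite{St} in the smooth case, found such an $h$ when the eigenvalues of $D_0f$ satisfy no relation $\lambda_i=\lambda^{\mk}$ with $|\mk|\ge2$. This condition is exact: when it fails, some map with the same differential is not linearizable.

For skew products of contractions, the conditions known to us are only sufficient. Guysinsky--Katok \cite{GK} and Kalinin \cite{Ka} obtain normal forms when the linear part has narrow band spectrum. Siegmund \cite{Si} and Cuong--Doan--Siegmund \cite{CDS} treat non-autonomous equations with non-resonant Sacker--Sell spectrum. Sadovskaya \cite{Sa} linearizes under pointwise $1/2$-pinching. The closest work to ours is that of Berger and Reinke \cite{BR}. They assume that the linear part is diagonal and that each difference $|\lambda_i|-|\lambda^\mk|$ has a fixed non-zero sign over the base. They obtain a unique linearization, whose dependence on the skew product is smooth tame or holomorphic. In finite regularity, Kalinin \cite{Ka} reaches every H\"older class above a critical level, for narrow spectrum. Sharpness has been studied for fixed points in the plane by Stowe \cite{Sto}, Zhang--Zhang \cite{ZZ} and Tong--Li \cite{TL}; like them, we look for statements valid for all maps with a prescribed linear part.

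Here we give a necessary and sufficient condition, with no diagonality, splitting or spectral assumption. It is strictly weaker than the conditions for linearization listed above, and it cannot be read from the Lyapunov exponents or from the Sacker--Sell spectrum (Example~\ref{ex:sign}). Under it the linearization need not be unique. Nevertheless one linearization is canonical, and the smooth tame dependence of \cite{BR} extends to it on the largest possible open set. We also determine the exact range of $s$ for which $C^s$-linearization holds.

Several ingredients come from earlier work. The division into a formal step and a flat step goes back to Sternberg, and our tame estimates follow the scheme of \cite{BR,Ham}. The duality between solvability of a cohomological equation and absence of bounded dual orbits appears in work of Ma\~n\'e \cite{Man}; see \cite{AM} for one-sided invertibility of weighted shifts. Our right inverse is the least squares solution, which is used for shadowing in \cite{Wa}, and we control it by a band matrix argument as in \cite{DMS}. We do not treat fibre maps of saddle type, nor the optimal loss of derivatives below the critical regularity.

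\section{Main results}
\subsection{Statement of the main theorems}
Let $\sigma$ be a homeomorphism of a compact metric space $\sA$, and let $E\to\sA$ be a continuous Euclidean vector bundle of rank $n\geq 1$, for instance $\sA\times\R^n$. Let $\B_\sa$ be the closed unit ball of $E_\sa$. We consider families $u=(u_\sa)_{\sa\in\sA}$ of maps from $\B_\sa$ to $E_\sa$, or from $\B_\sa$ to $E_{\sigma\sa}$.

For $s=r+\alpha$ with $r\in\N$ and $0\le\alpha<1$, we call $u$ a \emph{$C^s$-family} if $u_\sa$ is $C^r$-continuous in $\sa$ in local orthonormal frames and, when $\alpha>0$, the maps $D^ru_\sa$ are uniformly $\alpha$-H\"older. The norm $\|u\|_s$ is the maximum of the uniform norms of $u,\dots,D^ru$ and, when $\alpha>0$, of the H\"older seminorm of $D^ru$. The $C^\infty$-families form a Fr\'echet space graded by the norms $\|\cdot\|_j$, $j\in\N$. We also allow $s=\hol$. Then $E$ is Hermitian, $\B_\sa$ is the open ball, each $u_\sa$ is holomorphic, $(\sa,x)\mapsto u_\sa(x)$ is continuous and bounded, and we use the uniform norm.

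Let $\cC^s$ be the set of $C^s$-families $f_\sa\colon\B_\sa\to E_{\sigma\sa}$ such that
\[ f_\sa(0)=0,\qquad \Lambda_\sa:=D_0f_\sa\text{ is invertible},\qquad \sup\|Df\|<1 . \]
For $s=\hol$, the last condition is replaced by $\sup|f|<1$. This set is open among families vanishing at $0$. The \emph{linear part} $\Lambda$ is a \emph{contracting cocycle}: a continuous family of isomorphisms of norm less than $1$. We write $\cC^s(\Lambda)$ for the set of $f\in\cC^s$ with linear part $\Lambda$, and $f^m_\sa$, $\Lambda^m_\sa$ for the compositions along the orbit of $\sa$. A \emph{$C^s$-linearization} of $f$ is a $C^s$-family $h_\sa\colon\B_\sa\to E_\sa$ with
\begin{equation}\label{eq:lin}
h_\sa(0)=0,\qquad D_0h_\sa=\id,\qquad h_{\sigma\sa}\circ f_\sa=\Lambda_\sa\circ h_\sa .
\end{equation}
We have $h_\sa=(\Lambda^m_\sa)^{-1}\circ h_{\sigma^m\sa}\circ f^m_\sa$. So a solution defined near the zero section extends uniquely to the unit balls, and the $h_\sa$ are diffeomorphisms onto their images whenever the $f_\sa$ are.

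For $k\ge2$, let $\cP^k_\sa=\mathrm{Sym}^kE_\sa^*\otimes E_\sa$ be the space of homogeneous polynomial self-maps of $E_\sa$ of degree $k$, with the induced inner product. Let $\Gamma_k$ be the Banach space of continuous sections of $\cP^k$. We write $u^{(k)}$ for the term of degree $k$ in the Taylor expansion of $u$ at $0$. Define
\[ M_\sa\colon q\in\cP^k_{\sigma\sa}\mapsto\Lambda_\sa^{-1}\circ q\circ\Lambda_\sa\in\cP^k_\sa,\qquad B_\sa:=M_\sa^*\colon\cP^k_\sa\to\cP^k_{\sigma\sa}. \]
The \emph{homological operator} and its formal adjoint act on $\Gamma_k$ by
\[ (L_kq)_\sa=q_\sa-M_\sa q_{\sigma\sa},\qquad (L_k^\dagger q)_\sa=q_\sa-B_{\sigma^{-1}\sa}\,q_{\sigma^{-1}\sa}. \]
Let $\per(\sa)\in\N\cup\{\infty\}$ be the least period of $\sa$, and let $\Pi$ be the closure of the graph of $\per$ in the compact space $\sA\times(\N\cup\{\infty\})$.

\begin{definition}
The cocycle $\Lambda$ has a \emph{resonance of order $k$} if there are $(\sa,p)\in\Pi$ and $\xi\in\cP^k_\sa\setminus\{0\}$ such that the orbit $(B^m_\sa\xi)_{m\in\Z}$ is bounded and, if $p<\infty$, $B_\sa^p\xi=\xi$. It is \emph{non-resonant} if it has no resonance of any order $k\geq2$.
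\end{definition}

If $\sA$ is a point, a resonance is a relation $\lambda_i=\lambda^\mk$. If aperiodic points are dense, a resonance is simply a non-zero bounded orbit of $B$. For finite $s$ we also need a pinching condition:
\begin{itemize}
\item[$(P_s)$] There is $N\ge1$ such that $\|\Lambda^N_\sa\|^s\,\|(\Lambda^N_\sa)^{-1}\|<1$ for all $\sa\in\sA$.
\end{itemize}
It holds for all large $s$, and it excludes resonances of order $k\ge s$. So non-resonance consists of finitely many conditions.

\begin{theo}\label{thm:A}
Let $s\in(1,\infty]\cup\{\hol\}$ and let $\Lambda$ be a contracting cocycle.
\begin{enumerate}[(1)]
\item Every $f\in\cC^s(\Lambda)$ has a $C^s$-linearization if and only if $\Lambda$ is non-resonant and, when $s$ is finite, satisfies $(P_s)$.
\item In that case, each $f\in \cC^s(\Lambda)$ has exactly one $C^s$-linearization $h_f$ such that $h_f^{(k)}\in\im L_k^\dagger$ for all $k\ge2$ (with $k\le s$ if $s$ is finite). It is the only $C^s$-linearization of $f$ if and only if all the $L_k$ are injective.
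\item If $s\in\{\infty,\hol\}$ and $\Lambda$ has a resonance, the linearizable elements of $\cC^s(\Lambda)$ form a meagre subset of it.
\end{enumerate}
\end{theo}

Let $\cN^s$ be the set of $f\in\cC^s$ whose linear part satisfies the criterion in (1). The notion of smooth tame map is recalled in Section~\ref{sec:tame}.

\begin{theo}\label{thm:B}
The set $\cN^s$ is open. For $s\in\{\infty,\hol\}$, it is the interior of the set of linearizable elements of $\cC^s$. Moreover:
\begin{enumerate}[(1)]
\item The map $f\mapsto h_f$ is smooth tame on $\cN^\infty$. Each point of $\cN^\infty$ has a neighborhood on which $\|h_f\|_j\le C_j(1+\|f\|_j)$ for all $j\geq1$.
\item The map $f\mapsto h_f$ is real analytic on $\cN^\hol$, and holomorphic on the open subset where the linearization is unique. Near each point of $\cN^\hol$, a linearization can be chosen holomorphically in $f$.
\item For finite $s$, the map $f\mapsto h_f$ is continuous from $\cN^s$ to the space of $C^{\lfloor s\rfloor}$-families.
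\end{enumerate}
\end{theo}

In (2), a holomorphic choice on all of $\cN^\hol$ does not exist in general; see Example~\ref{ex:hartogs}.

Under the hypotheses of \cite{BR}, the cocycle $B$ is diagonal, and the modulus $|\lambda^\mk/\lambda_i|$ of each entry is everywhere less than $1$ or everywhere greater than $1$. So all the $L_k$ are invertible, and we recover the results of \cite[\S2.1]{BR}. For general cocycles, the right substitutes for the diagonal entries are the singular values $\mu_1\ge\dots\ge\mu_n$ of the iterates:
\begin{itemize}
\item[$(G)$] For each $k\ge2$ there are $c>0$ and $m_0$ such that, for all $m\ge m_0$, $\sa\in\sA$, $1\le i\le n$ and $|\mk|=k$,
\[ \Big|\log\mu_i(\Lambda^m_\sa)-\sum_{j=1}^nk_j\log\mu_j(\Lambda^m_\sa)\Big|\ge cm . \]
\end{itemize}

\begin{coro}\label{cor:C}
Let $s\in\{\infty,\hol\}$. If $(G)$ holds, then $\Lambda$ is non-resonant and every $f\in\cC^s(\Lambda)$ has exactly one linearization. If aperiodic points are dense, the converse holds. If moreover $\sigma$ is chain recurrent, then $(G)$ is equivalent to non-resonance.
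\end{coro}

We prove this in Section~\ref{sec:corC}. The following examples compare the criterion with earlier ones.

\begin{example}\label{ex:sign}
Let $\sA=\Z\cup\{\pm\infty\}$, $\sigma(m)=m+1$, and $\Lambda_\sa=\diag(e^{-t(\sa)},e^{-1})$, where $t\colon\sA\to[3/2,5/2]$ is continuous. The cocycle $B$ multiplies the monomial $x_2^2e_1$ by $e^{t-2}$ and contracts all other monomials. If $t(-\infty)=3/2$ and $t(+\infty)=5/2$, it has no non-zero bounded orbit. So every smooth $f$ with linear part $\Lambda$ is linearizable, although $|\lambda_1|-|\lambda_2|^2$ changes sign. If the two limits are exchanged, there is a bounded orbit, and the generic $f$ is not linearizable. The two cocycles have the same Lyapunov exponents for every invariant measure, and the same Sacker--Sell spectrum $[-5/2,-3/2]\cup\{-1\}$.
\end{example}

\begin{example}
Over any base, let $\Lambda_\sa=e^{-t(\sa)}R_\sa\oplus e^{-5t(\sa)/2}$ on $\R^2\oplus\R$, with $t>0$ and $R_\sa\in O(2)$ continuous. Then $(G)$ holds. This cocycle is not $1/2$-pinched, and it is not diagonalizable in general. Its Sacker--Sell spectrum is resonant if two ergodic averages of $t$ have ratio $2$.
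\end{example}

\subsection{Application}
Let $g$ be a smooth self-map of a Riemannian manifold $X$. Let $K\subset X$ be a compact set with $g(K)\subset K$ and $|D_xg(v)|>|v|$ for all $x\in K$ and $v\ne0$. Let $\sA$ be the space of full orbits $\sa=(\sa_i)_{i\in\Z}$ of $g$ in $K$, and put
\[ \sigma(\sa)=(\sa_{i-1})_i,\qquad E_\sa=T_{\sa_0}X,\qquad \Lambda_\sa=(D_{\sa_{-1}}g)^{-1}. \]
In \cite[\S2.2]{BR}, linearizing charts are built when $K$ is a Cantor set and $Dg$ has a dominated splitting into lines. Neither assumption is needed.

\begin{coro}
Suppose that $\Lambda$ is non-resonant, for instance that the maps $D_xg^m$, $x\in K$, satisfy the inequalities in $(G)$. Then for small $\rho>0$ there is a continuous family of $C^\infty$-charts $\varphi_\sa$, from the $\rho$-ball of $T_{\sa_0}X$ into $X$, such that
\[ \varphi_\sa(0)=\sa_0,\qquad D_0\varphi_\sa=\id,\qquad g\circ\varphi_{\sigma\sa}\circ\Lambda_\sa=\varphi_\sa . \]
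\end{coro}
\begin{proof}
Let $\psi_\sa(x)=\exp_{\sa_0}(\epsilon x)$, and let $g_\sa^{-1}$ be the inverse branch of $g$ sending $\sa_0$ to $\sa_{-1}$. For small $\epsilon$, the family $f_\sa=\psi_{\sigma\sa}^{-1}\circ g_\sa^{-1}\circ\psi_\sa$ belongs to $\cC^\infty(\Lambda)$. Take $h=h_f$ and $\varphi_\sa(v)=\psi_\sa\big(h_\sa^{-1}(v/\epsilon)\big)$.
\end{proof}

\section{Linearization without parameter dependence}\label{sec:suff}
For $f\in\cC^s$, define a linear operator on families $u_\sa\colon\B_\sa\to E_\sa$ by
\[ (T_fu)_\sa=\Lambda_\sa^{-1}\circ u_{\sigma\sa}\circ f_\sa . \]
A linearization is a fixed point of $T_f$ with the same $1$-jet at $0$ as the identity. We first solve the equation on jets, and then we remove the flat error.

\subsection{The homological operator}
We fix $k$ and drop it from the notation. The formulas defining $L$ and $L^\dagger$ make sense for sections over a single orbit $O$ of $\sigma$, finite or infinite. On the Hilbert space $\ell^2(O)$ of square summable sections, these two operators are adjoint.

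\begin{proposition}\label{prop:L}
The following are equivalent:
\begin{enumerate}[(i)]
\item $L\colon\Gamma\to\Gamma$ is onto;
\item there is no resonance of order $k$;
\item there is $c>0$ with $\|L^\dagger\xi\|_{\ell^2}\ge c\|\xi\|_{\ell^2}$ for all orbits $O$ and all $\xi\in\ell^2(O)$;
\item $LL^\dagger\colon\Gamma\to\Gamma$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (iv) implies (i).

\emph{(i) implies (ii).} By the open mapping theorem, there is $K$ such that every $g\in\Gamma$ equals $Lu$ for some $u$ with $\|u\|\le K\|g\|$. Let $\eta$ be a section with finite support. Choose $g\in\Gamma$ of norm at most $1$ and equal to $\eta/|\eta|$ on this support. From $\sum\langle Lu,\eta\rangle=\sum\langle u,L^\dagger\eta\rangle$ we get
\begin{equation}\label{eq:l1}
\|\eta\|_{\ell^1}\le K\|L^\dagger\eta\|_{\ell^1}.
\end{equation}
Suppose that $(\sa,p,\xi)$ is a resonance. Take $\sa_j\to\sa$ with $\per(\sa_j)\to p$, and $\xi_j\in\cP_{\sa_j}$ with $\xi_j\to\xi$.

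If $p<\infty$, then $\per(\sa_j)=p$ for large $j$. Put $\eta_{\sigma^m\sa_j}=B^m\xi_j$ for $0\le m<p$. Then \eqref{eq:l1} gives $|\xi_j|\le K|\xi_j-B^p\xi_j|\to0$, so $\xi=0$.

If $p=\infty$, fix $N$, put $\eta_{\sigma^m\sa_j}=B^m\xi_j$ for $|m|\le N$, and put $\eta=0$ elsewhere. Letting $j\to\infty$ in \eqref{eq:l1} gives
\[ \sum_{|m|\le N}|B^m\xi|\le K\big(|B^{-N}\xi|+|B^{N+1}\xi|\big). \]
The right side is bounded in $N$, so the orbit of $\xi$ is summable. Hence the right side tends to $0$, and again $\xi=0$. Both cases contradict $\xi\neq0$.

\emph{(ii) implies (iii).} We first claim that, for some $K$,
\begin{equation}\label{eq:linf}
\|\xi\|_{\ell^\infty}\le K\|L^\dagger\xi\|_{\ell^\infty}
\end{equation}
for every bounded section $\xi$ over any orbit. Otherwise there are sections $\xi^j$ of uniform norm $1$ with $\|L^\dagger\xi^j\|_{\ell^\infty}\to0$, and points $\sa_j$ with $|\xi^j_{\sa_j}|\ge1/2$. Along a subsequence, $(\sa_j,\per\sa_j)\to(\sa,p)\in\Pi$ and $\xi^j_{\sa_j}\to\xi\ne0$. Then $\xi^j_{\sigma^m\sa_j}\to B^m_\sa\xi$ for each $m\in\Z$. So this orbit is bounded, and $B^p_\sa\xi=\xi$ if $p<\infty$. This contradicts (ii).

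Now let $\xi\in\ell^2(O)$, $\sbb\in O$ and $\delta>0$. Put $w_\sbb(\sa)=e^{-\delta d(\sa,\sbb)}$, where $d(\sa,\sbb)=\min\{|m|:\sigma^m\sbb=\sa\}$. Then
\[ \|L^\dagger(w_\sbb\xi)-w_\sbb L^\dagger\xi\|_{\ell^\infty}\le(e^\delta-1)\|B\|\,\|w_\sbb\xi\|_{\ell^\infty}. \]
Fix $\delta$ with $K(e^\delta-1)\|B\|\le1/2$. Applying \eqref{eq:linf} to $w_\sbb\xi$ gives
\[ |\xi_\sbb|\le\|w_\sbb\xi\|_{\ell^\infty}\le2K\|w_\sbb L^\dagger\xi\|_{\ell^\infty}\le2K\|w_\sbb L^\dagger\xi\|_{\ell^2}. \]
Squaring and summing over $\sbb$ gives (iii), with $c^{-2}=4K^2\sum_{m\in\Z}e^{-2\delta|m|}$.

\emph{(iii) implies (iv).} Put $C=1+\|B\|$ and $S=\id-C^{-2}LL^\dagger$. On each $\ell^2(O)$, the operator $S$ is self-adjoint and $0\le S\le\theta:=1-c^2/C^2$. For $u\in\Gamma$, the value $(S^mu)_\sa$ depends only on the values of $u$ at the points $\sigma^j\sa$ with $|j|\le m$. Replacing $u$ by $0$ outside these points, we obtain
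\[ |(S^mu)_\sa|\le\theta^m\sqrt{2m+1}\,\|u\| . \]
So $\sum_m S^m$ converges in operator norm on $\Gamma$, and $LL^\dagger=C^2(\id-S)$ is invertible.
\end{proof}

When there is no resonance of order $k$, we therefore have the right inverse
\begin{equation}\label{eq:Q}
Q_k:=L_k^\dagger(L_kL_k^\dagger)^{-1}
\end{equation}
of $L_k$, and $L_k$ is a bijection from $\im L_k^\dagger$ onto $\Gamma_k$.

\begin{remark}\label{rem:high}
Suppose that $(P_s)$ holds and $k\ge s$. The $N$-th power of $\id-L_k$ has norm at most $\max_\sa\|\Lambda_\sa^N\|^k\|(\Lambda_\sa^N)^{-1}\|<1$. So $L_k$ is invertible and there is no resonance of order $k$. By (iv), $L_k^\dagger$ is invertible too.
\end{remark}

\subsection{Formal linearization}
For a family $u$ with $u(0)=0$ and $u^{(1)}=\id$, put
\[ \Phi_k(f,u)=\big(T_f(u^{(1)}+\dots+u^{(k-1)})\big)^{(k)}\in\Gamma_k . \]
This is a polynomial in $\Lambda^{-1}$, the $k$-jet of $f$ and the $(k-1)$-jet of $u$. It involves $f^{(k)}$ only through the summand $\Lambda^{-1}f^{(k)}$. In degree $k$, the equation $T_fu=u$ reads
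\begin{equation}\label{eq:formal}
L_ku^{(k)}=\Phi_k(f,u).
\end{equation}

\begin{lemma}\label{lem:formal}
Let $r\geq1$. Suppose that $f$ is at least $C^r$ and has no resonance of order at most $r$. Then there is a unique continuous family $p_f$ of polynomials of degree at most $r$ such that $p_f(0)=0$, $p_f^{(1)}=\id$, $p_f^{(k)}\in\im L_k^\dagger$ for $2\le k\le r$, and the $r$-jet of $T_fp_f-p_f$ at $0$ vanishes. It is a real analytic function of the $r$-jet of $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:formal}, the conditions amount to the recursion $p_f^{(k)}=Q_k\Phi_k(f,p_f)$. The operators $L_k$ and $L_k^\dagger$ are real analytic in $\Lambda$. Hence $L_kL_k^\dagger$ stays invertible nearby, and $Q_k$ is real analytic in $\Lambda$.
\end{proof}

\subsection{Removing the flat error}
For finite $s=r+\alpha$, let $\cV^s$ be the Banach space of $C^s$-families $u_\sa\colon\B_\sa\to E_\sa$ whose $r$-jet at $0$ vanishes. It is invariant under $T_f$.

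\begin{lemma}\label{lem:flat}
Let $1<s<\infty$ and let $f_0\in\cC^s$ have a linear part satisfying $(P_s)$. There are a bounded neighborhood $\cW$ of $f_0$ in $\cC^s$, and constants $C$ and $\theta<1$, such that
\[ \|T_f^mu\|_s\le C\theta^m\|u\|_s\qquad\text{for all } f\in\cW,\ u\in\cV^s,\ m\ge0 . \]
\end{lemma}
\begin{proof}
Let $N$ be as in $(P_s)$, and write $F=f^N$. Choose $\cW$ and $\kappa,\theta_0,\delta_0\in(0,1)$ so that on $\cW$ the norms $\|f\|_s$ and $\|\Lambda^{-1}\|$ are bounded, $\|Df\|\le\kappa$, and
\begin{equation}\label{eq:theta}
\|(\Lambda^N_\sa)^{-1}\|\sup_{|x|\le\delta_0}\|D_xF_\sa\|^s\le\theta_0\qquad\text{for all }\sa .
\end{equation}
For $\delta\le\delta_0$, let $|u|_\delta$ be the uniform norm of $D^ru$ on the $\delta$-balls if $\alpha=0$, and its $\alpha$-H\"older seminorm there if $\alpha>0$. Let $u\in\cV^s$. By Taylor's formula, for $j<r$ the $C^\alpha$-norm of $D^ju$ on these balls is at most $2\delta|u|_\delta$. If $\alpha>0$, we also have $\|D^ru\|\le\delta^\alpha|u|_\delta$ there.

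The $\delta$-balls are mapped into each other by $F$, and
\[ D^r(u\circ F)=(D^ru\circ F)(DF)^{\otimes r}+\sum_{1\le j<r}(D^ju\circ F)\,Z_j , \]
where the $Z_j$ are polynomials in $DF,\dots,D^rF$, hence bounded in $C^\alpha$ on $\cW$. Using \eqref{eq:theta} for the leading term, we get
\[ |T_f^Nu|_\delta\le(\theta_0+C\delta^{\gamma})\,|u|_\delta , \]
with $\gamma=\alpha$ if $\alpha>0$ and $\gamma=1$ otherwise, and with $C$ independent of $\delta$. Fix $\delta$ so that $\theta_1:=\theta_0+C\delta^\gamma<1$.

Choose $m_0$ with $\kappa^{m_0}\le\delta$. For $m_0\le i<m_0+N$, the map $f^i$ sends the unit balls into the $\delta$-balls, so $\|T_f^iu\|_s\le C|u|_\delta$. Thus $\|T_f^{i+Nl}u\|_s\le C\theta_1^l|u|_\delta$ for all $l\geq0$, which proves the lemma.
\end{proof}

In the holomorphic case, let $\kappa=\sup|f|$, and choose $r\geq 2$ with $\|\Lambda^{-1}\|\kappa^r<1$. By the Schwarz lemma $\|\Lambda\|\le\kappa$, so $(P_r)$ holds. Let $\cV^\hol$ be the space of holomorphic families with vanishing $r$-jet. The Schwarz lemma gives $|u_\sa(x)|\le\|u\|\,|x|^r$ for $u\in \cV^\hol$. Hence
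\begin{equation}\label{eq:schwarz}
\|T_f|_{\cV^\hol}\|\le\|\Lambda^{-1}\|\kappa^r<1 .
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:A}(1), and of Theorem~\ref{thm:A}(2)]
First let $s$ be finite or $s=\hol$, with $r$ as above. By Lemma~\ref{lem:flat} or \eqref{eq:schwarz}, the operator $\id-T_f$ is invertible on $\cV^s$, with inverse $R_f=\sum_{m\ge0}T_f^m$. Put
\begin{equation}\label{eq:h}
h_f=p_f+R_f(T_fp_f-p_f)=\lim_{m\to\infty}T_f^mp_f .
\end{equation}
This is a linearization with $r$-jet $p_f$. Two linearizations with the same $r$-jet differ by a fixed point of $T_f$ in $\cV^s$, so they are equal. For $s=\infty$, choose an integer $r\ge2$ for which $(P_r)$ holds. The $C^j$-linearizations obtained for $j\ge r$ have the same $r$-jet, so they coincide and form a $C^\infty$-family.

By Remark~\ref{rem:high}, the condition $h^{(k)}\in\im L_k^\dagger$ is void for $k>r$. So Lemma~\ref{lem:formal} gives the characterization of $h_f$ in (2). If all the $L_k$ are injective, \eqref{eq:formal} determines the $r$-jet of any linearization, which is therefore $h_f$. If $q\in\ker L_k$ is non-zero, then $q_{\sigma\sa}\circ\Lambda_\sa=\Lambda_\sa\circ q_\sa$, and $(\id+q)\circ h_f$ is a second linearization.
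\end{proof}

\subsection{The singular value condition}\label{sec:corC}
A linear cocycle is \emph{hyperbolic} if it has a continuous invariant splitting into a uniformly contracted and a uniformly expanded subbundle. We use three known facts about continuous invertible linear cocycles over a homeomorphism of a compact metric space.
\begin{enumerate}[(a)]
\item If $B$ is hyperbolic, then $L$ is invertible. The converse holds if aperiodic points are dense \cite{Mat}, \cite[Chapter 6]{CL}.
\item If $\mu_{i+1}(B^m_\sa)/\mu_i(B^m_\sa)$ tends to $0$ exponentially fast, uniformly in $\sa$, then $B$ has a dominated splitting whose dominating bundle has rank $i$ \cite{BG}.
\item Over a chain recurrent base, a cocycle with no non-zero bounded orbit is hyperbolic \cite{Se,CFS}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Theorem~\ref{thm:A}, Proposition~\ref{prop:L}, (a) and (c), it suffices to show that $(G)$ holds if and only if $B$ is hyperbolic for every $k$. The singular value decomposition of $\Lambda^m_\sa$ shows that the singular values of $B^m_\sa$ are the numbers $\mu^\mk/\mu_i$, $|\mk|=k$, where $\mu_j=\mu_j(\Lambda^m_\sa)$. So $(G)$ says that they avoid $(e^{-cm},e^{cm})$ for large $m$.

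Given a continuous invariant splitting, the singular values of $B^m_\sa$ agree up to bounded factors with those of its restrictions to the summands. Hence hyperbolicity implies $(G)$.

Conversely, assume $(G)$, and let $i(\sa,m)$ be the number of singular values of $B^m_\sa$ larger than $1$. Composing with $B^{\pm1}$ changes singular values by bounded factors. So for large $m$, the number $i(\sa,m)$ is independent of $m$, invariant under $\sigma$, and locally constant. On each of its finitely many level sets, (b) gives a dominated splitting of index $i$ (a trivial one if $i$ is $0$ or maximal). By domination, the $i$ largest singular values are, up to bounded factors, those of the dominating bundle. Hence this bundle is expanded and the other one is contracted.
\end{proof}

\section{Necessity of the conditions}
\subsection{Resonances}
When some $L_j$, $j<k$, has a kernel, there are several linearizations of the $(k-1)$-jet of $f$. The next lemma shows that the obstruction in degree $k$ can be tested on any of them.

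\begin{lemma}\label{lem:obstr}
Let $f\in\cC^s$ be $C^s$-linearizable, and let $k\ge2$, with $k\le s$ if $s$ is finite. Let $p$ be a continuous family of polynomials of degree less than $k$, tangent to the identity, such that the $(k-1)$-jet of $T_fp-p$ vanishes. Then $\Phi_k(f,p)\in\im L_k$.
\end{lemma}
\begin{proof}
We compute in the groupoid of $k$-jets. Let $\Phi=\Phi_k(f,p)$, let $h$ be a linearization, and let $\psi=h\circ p^{-1}$. We have $p_{\sigma\sa}\circ f_\sa\circ p_\sa^{-1}=\Lambda_\sa\circ(\id+\Phi_\sa)$. Therefore
\[ \psi_{\sigma\sa}\circ\Lambda_\sa\circ(\id+\Phi_\sa)=\Lambda_\sa\circ\psi_\sa . \]
The terms of degree $k$ give $\Lambda_\sa\Phi_\sa+\psi^{(k)}_{\sigma\sa}\circ\Lambda_\sa=\Lambda_\sa\psi_\sa^{(k)}$, that is, $\Phi=L_k\psi^{(k)}$.
\end{proof}

Suppose that $\Lambda$ has a resonance, and let $k$ be the least order of one. By Proposition~\ref{prop:L}, $L_k$ is not onto. By the open mapping theorem, its image is meagre in $\Gamma_k$. Assume that $s\in\{\infty,\hol\}$ or that $k\le s$. For $f\in\cC^s(\Lambda)$, let $p_f$ be given by Lemma~\ref{lem:formal} with $r=k-1$, and put $\Psi(f)=\Phi_k(f,p_f)$. The map $\Psi\colon\cC^s(\Lambda)\to\Gamma_k$ is continuous. It is also open, because $\Psi(f+\Lambda q)=\Psi(f)+q$ for small $q\in\Gamma_k$. So $\Psi^{-1}(\im L_k)$ is meagre in the Baire space $\cC^s(\Lambda)$. By Lemma~\ref{lem:obstr}, it contains all the linearizable elements.

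This proves Theorem~\ref{thm:A}(3), and necessity in (1) for $s\in\{\infty,\hol\}$. For finite $s$, condition $(P_s)$ forces $k<s$ by Remark~\ref{rem:high}. So it only remains to prove that $(P_s)$ is necessary.

\subsection{Pinching}
Let $1<s<\infty$, and suppose that $(P_s)$ fails. Put $\kappa=\max\|\Lambda_\sa\|<1$. The sequence
\[ b_m=\log\max_\sa\|\Lambda_\sa^m\|^s\|(\Lambda^m_\sa)^{-1}\| \]
is non-negative and subadditive, so $b_m/m$ has a limit $\beta\ge0$. The cocycle acts projectively on the compact space of triples $(\sa,v,w)$ with $v,w$ unit vectors of $E_\sa$. On this space, the maximum of the $m$-th Birkhoff sum of $s\log|\Lambda_\sa w|-\log|\Lambda_\sa v|$ is $b_m$. Lemma~\ref{lem:peres} gives a triple $(\sa,v,w)$ such that $v_m=\Lambda^m_\sa v$ and $w_m=\Lambda^m_\sa w$ satisfy $|v_m|\le e^{-\beta m}|w_m|^s$ for all $m\ge0$. We fix this triple. Then
\begin{equation}\label{eq:vw}
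|v_m|\le|w_m|^s\le|w_m|,\qquad \|(\Lambda^m_\sa)^{-1}\|\,|v_m|\le e^{b_m-\beta m}=e^{o(m)} .
\end{equation}
The second inequality will determine the increments of any linearization in the direction $v$. The first will let us make these increments irregular in the direction $w$, using a perturbation that is small in $C^s$.

\begin{lemma}\label{lem:trap}
Let $K\ge1$, $\eta>0$ and $0<\rho\le1$. There are $\rho'\in(0,\rho)$ and a $C^\infty$-family $g$, supported in $\{\rho'<|x|<\rho\}$ and with $\|g\|_s\le\eta$, having the following property. If $f\in\cC^s(\Lambda)$ equals $\Lambda+g$ on $\{\rho'\le|x|\le\rho\}$, then $f$ has no linearization $h$ with $\|h\|_s\le K$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil s\rceil$ and $\tau=\rho/2$. We choose, in this order, a small $c>0$ depending on $\eta$, an integer $J>(2K+2^\ell)/c$, and a small $t>0$. Put $\epsilon=ct^s$. For $0\le j\le\ell$ and $m\ge0$, consider the following points of $E_{\sigma^m\sa}$:
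\[ x^j_m=jt\,w_m,\qquad y^j_m=x^j_m+\tau^j_m v_m,\qquad
\tau^j_m=\begin{cases}\tau+\epsilon\min(m,J)&\text{if }j=0,\\ \tau&\text{if }j\ge1.\end{cases} \]
For small $t$ they have norm less than $\rho\kappa^m$, and only the $x^0_m$ vanish. These sequences are orbits of $\Lambda$, except that $y^0_{m+1}=\Lambda y^0_m+\epsilon v_{m+1}$ for $m<J$.

\emph{The perturbation.} Fix a smooth function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For $m<J$, put $r_m=t|w_m|/2$ and define, on the fibre over $\sigma^m\sa$,
\[ g_m(x)=\epsilon\,\chi\big(|x-y^0_m|/r_m\big)\,v_{m+1}. \]
By \eqref{eq:vw}, $\epsilon|v_{m+1}|\le c(2r_m)^s$. So the $C^s$-norm of $g_m$ is at most $C_0c$, with $C_0$ depending only on $n$, $s$ and $\chi$. Extend $g_m$ to nearby fibres using local orthonormal frames and a continuous cutoff on $\sA$. The bound is preserved, and the support lies in the shell
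\[ \Sigma_m=\big\{x\in E:\ \big||x|-|y_m^0|\big|\le r_m\big\}. \]

Let $t\to0$ with $J$ fixed. The shells $\Sigma_0,\dots,\Sigma_{J-1}$ shrink to the spheres of radii $\tau|v_m|$, and the sequence $|v_m|$ is strictly decreasing. Also $x^j_m\to0$ and $|y^j_m|-\tau|v_m|\to0$, uniformly in $m$. So for small $t$ the shells are disjoint and lie in $\{0<|x|<\rho\}$, and $\Sigma_m$ contains none of our points other than $y^0_m,\dots,y^\ell_m$. Since $s>1$, for small $t$, $m<J$ and $j\geq1$ we also have
\[ |y^j_m-y^0_m|\ge t|w_m|-Jct^s|v_m|>r_m . \]
Thus all the sequences $(x^j_m)_m$ and $(y^j_m)_m$ are orbits of $\Lambda+g$, where $g=\sum_{m<J}g_m$. The supports being disjoint, $\|g\|_s\le2C_0c$, which is at most $\eta$ for small $c$.

Put $\gamma=\min(1,s-1)$. By \eqref{eq:vw}, there is $k\ge J$ with
\begin{equation}\label{eq:k}
K\kappa^{\gamma k}\,\|(\Lambda^k_\sa)^{-1}\|\,|v_k|\le t^s .
\end{equation}
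Choose $\rho'>0$ smaller than the inner radii of the shells and than the norms of all non-zero $x^j_m$, $y^j_m$ with $m\le k$.

\emph{The contradiction.} Let $f$ be as in the statement, and suppose that $h$ linearizes $f$ with $\|h\|_s\le K$. Up to time $k$, our sequences are orbits of $f$. So
\[ \Lambda^k_\sa\big(h_\sa(y^j_0)-h_\sa(x^j_0)\big)=h_{\sigma^k\sa}(y^j_k)-h_{\sigma^k\sa}(x^j_k). \]
We have $\|D_xh-\id\|\le K|x|^\gamma$. Hence the right side differs from $y^j_k-x^j_k=\tau^j_Jv_k$ by at most $K\kappa^{\gamma k}|v_k|$. Put $\psi(z)=h_\sa(\tau v+zw)-h_\sa(zw)$ for $z\in[0,\ell t]$. By \eqref{eq:k},
\[ |\psi(jt)-\tau^j_Jv|\le t^s\qquad(0\le j\le\ell). \]
Consider the finite difference $\Delta=\sum_{j=0}^\ell(-1)^j\binom\ell j\psi(jt)$. The last inequality gives $|\Delta-J\epsilon v|\le2^\ell t^s$. On the other hand, $\psi$ has $C^s$-norm at most $2K$, so $|\Delta|\le2Kt^s$. Therefore $Jc\le2K+2^\ell$, contrary to the choice of $J$.
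\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:trap} successively for $i=1,2,\dots$, with $K=i$, $\eta=2^{-i-1}(1-\kappa)$ and $\rho=\rho_i$, where $\rho_1=1$ and $\rho_{i+1}=\rho_i'$. Call the resulting families $g^i$. The series $f=\Lambda+\sum_ig^i$ converges in the $C^s$-norm and defines an element of $\cC^s(\Lambda)$. It equals $\Lambda+g^i$ on $\{\rho_{i+1}\le|x|\le\rho_i\}$. So a linearization of $f$ would have $C^s$-norm larger than $i$ for every $i$.
\end{proof}

\section{Proof of the parameter dependence}
We now prove Theorem~\ref{thm:B}. Each condition $(P_s)$ is open, and $(P_r)$ leaves only the orders $k<r$ to be checked. By Proposition~\ref{prop:L}(iv), each of these conditions is open as well. So $\cN^s$ is open. The same argument shows that invertibility of all the $L_k$ is an open condition. For $s\in\{\infty,\hol\}$, Theorem~\ref{thm:A}(3) shows that every $f\notin\cN^s$ is a limit of non-linearizable families. This identifies the interior of the linearizable set.

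For finite $s$, each $T_f^mp_f$ depends continuously on $f$ in the $C^{\lfloor s\rfloor}$-norm. The limit in \eqref{eq:h} is locally uniform by Lemma~\ref{lem:flat}. This proves (3).

\subsection{Holomorphic dependence}
\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Fix $f_0\in\cN^\hol$, and choose $\kappa<1$ and $r$ so that $\sup|f|\le\kappa$ and \eqref{eq:schwarz} hold near $f_0$. By the Cauchy estimates, the $i$-th term of
\[ u\circ(f+g)=\sum_{i\ge0}\frac1{i!}(D^iu\circ f)(g,\dots,g) \]
has norm at most $\|u\|\big(\|g\|/(1-\kappa)\big)^i$. So $f\mapsto T_f$ is holomorphic for the operator norm, and so is $f\mapsto R_f$ on $\cV^\hol$. By \eqref{eq:h} and Lemma~\ref{lem:formal}, $h_f$ is real analytic in $f$.

Let $Q_k^0$ be the operator \eqref{eq:Q} at $f_0$. For $f$ near $f_0$, the operator $Q_k^0(L_kQ_k^0)^{-1}$ is a right inverse of $L_k$ which is holomorphic in $f$. Use it instead of $Q_k$ in the recursion of Lemma~\ref{lem:formal}. Formula \eqref{eq:h} then gives a linearization which is holomorphic in $f$. Where the linearization is unique, this one equals $h_f$.
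\end{proof}

\begin{example}\label{ex:hartogs}
We show that a global holomorphic choice can be impossible. Let $\sA=\Z\cup\{\pm\infty\}$, $\sigma(m)=m+1$ and $E=\sA\times\C^4$. For small $z\in\C^2$, put
\[ \Lambda^z_m=\begin{cases}\diag(e^{-4},e^{-6},e^{-6},e^{-9})&\text{if } m<0,\\
\diag(e^{-4},e^{-4},e^{-6},e^{-9})&\text{if } m>0,\end{cases} \]
and let $2\Lambda_0^z$ send $e_1,e_2,e_3,e_4$ to $z_1e_1+z_2e_2+e_3,\ e_1,\ e_2,\ e_4$.

For $m<0$, the cocycle $B$ expands $x_1^2e_4$ and contracts all other monomials. For $m>0$, it expands the maps $P(x_1,x_2)e_4$ with $P$ a quadratic form, and contracts all other monomials. So a resonance exists if and only if $B_0(x_1^2e_4)$ is orthogonal to all these maps. The coefficient of $x_1^2e_4$ in $M_0(Pe_4)$ is $P(z_1,z_2)/2$. Hence $\Lambda^z$ has a resonance only for $z=0$, and this resonance has order $2$.

Take a small $q\in\Gamma_2$ outside the image of $L_2$ at $z=0$, and put $f^z=\Lambda^z\circ(\id+q)$. A holomorphic choice of linearization on $\cN^\hol$ would give a holomorphic map $z\mapsto u(z)\in\Gamma_2$, defined for small $z\ne0$, with $L_2u(z)=q$. By Hartogs' theorem it would extend to $z=0$, contrary to the choice of $q$.
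\end{example}

\subsection{Smooth dependence}\label{sec:tame}
We use the terminology of \cite{Ham}. A map between open subsets of graded Fr\'echet spaces is \emph{smooth} if its iterated directional derivatives exist and are jointly continuous. A continuous map $\psi$ is \emph{tame} if every point has a neighborhood on which, for some $d$ and all large $j$, $\|\psi(y)\|_j\le C_j(1+\|y\|_{j+d})$. A map is \emph{smooth tame} if it is smooth and it and all its derivatives are tame. Compositions of smooth tame maps are smooth tame.

On a ball of fixed radius, we have the interpolation inequality \cite[Theorem II.2.2.1]{Ham}
\[ \|u\|_i\le C_j\|u\|_j^{\frac{i-1}{j-1}}\|u\|_1^{\frac{j-i}{j-1}}\qquad(1\le i\le j,\ j\geq2). \]
Let $F$ be a map between balls with $\|F\|_1\le1$. By Fa\`a di Bruno's formula, $D^j(u\circ F)-(D^ju\circ F)(DF)^{\otimes j}$ is a linear combination of terms $(D^iu\circ F)(D^{l_1}F,\dots,D^{l_i}F)$ with $i<j$ and $l_1+\dots+l_i=j$. By interpolation, such a term has norm at most
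\[ C_j\|u\|_j^{\frac{i-1}{j-1}}\big(\|F\|_j\|u\|_1\big)^{\frac{j-i}{j-1}} . \]
Since $i<j$, Young's inequality gives, for every $\epsilon>0$,
\begin{equation}\label{eq:fdb}
\big\|D^j(u\circ F)-(D^ju\circ F)(DF)^{\otimes j}\big\|_0\le\epsilon\|u\|_j+C_{j,\epsilon}\|F\|_j\|u\|_1 .
\end{equation}
In particular,
\begin{equation}\label{eq:comp}
\|u\circ F\|_j\le C_j\big(\|u\|_j+\|F\|_j\|u\|_1\big).
\end{equation}
These estimates are fibrewise, with constants independent of $\sa$. The derivatives of $(f,u)\mapsto u\circ f$ are sums of terms $(D^iu'\circ f)(g_1,\dots,g_i)$, where $u'$ is $u$ or a variation of $u$. So $(f,u)\mapsto T_fu$ is smooth tame, as in \cite[\S4.1]{BR}.

Fix $f_0\in\cN^\infty$ and an integer $r\ge2$ for which $(P_r)$ holds. We keep the objects $\cW,N,\delta,\theta_0,\theta_1,m_0$ from the proof of Lemma~\ref{lem:flat} with $s=r$. Let $\cV$ be the space of $C^\infty$-families in $\cV^r$.

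\begin{lemma}\label{lem:tame}
There are $\theta<1$ and constants $C_j$ such that, for all $f\in\cW\cap\cC^\infty$, $u\in\cV$, $j\ge r$ and $m\ge0$,
\[ \|T_f^mu\|_j\le C_j\theta^m\big(\|u\|_j+(1+\|f\|_j)\|u\|_r\big). \]
\end{lemma}
\begin{proof}
By \eqref{eq:comp}, each fixed iterate of $f$ satisfies $\|f^i\|_j\le C_{i,j}(1+\|f\|_j)$. Put $u_l=T_f^{Nl}u$, and let $d_l$ be the uniform norm of $D^ju_l$ on the $\delta$-balls. By the proof of Lemma~\ref{lem:flat}, the $C^r$-norm of $u_l$ on these balls is at most $C\theta_1^l\|u\|_r$. By interpolation, its $C^j$-norm there is at most $C_j(d_l+\theta_1^l\|u\|_r)$.

Apply \eqref{eq:fdb} on the $\delta$-balls to $u_l$ and $F=f^N$. Since $j\ge r$ and $\|DF\|\le1$, the leading term contributes at most $\theta_0d_l$ to $d_{l+1}$, by \eqref{eq:theta}. As $\theta_0<\theta_1$, for small $\epsilon$ we obtain
\[ d_{l+1}\le\theta_1d_l+C_j(1+\|f\|_j)\,\theta_1^l\,\|u\|_r . \]
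Hence $d_l\le C_j(l+1)\theta_1^l\big(\|u\|_j+(1+\|f\|_j)\|u\|_r\big)$. To return to the unit balls, apply \eqref{eq:comp} to $u_l\circ f^i$ for $m_0\le i<m_0+N$. The finitely many $m<m_0$ are covered directly by \eqref{eq:comp}. This gives the lemma for any $\theta\in(\theta_1^{1/N},1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
By Lemma~\ref{lem:tame}, the series $R_fu=\sum_m T_f^mu$ converges in each norm $\|\cdot\|_j$, locally uniformly in $(f,u)$. So $(f,u)\mapsto R_fu\in\cV$ is continuous, and
\begin{equation}\label{eq:R}
\|R_fu\|_j\le C_j\big(\|u\|_j+(1+\|f\|_j)\|u\|_r\big)\qquad(j\ge r).
\end{equation}
In particular this map is tame. From the identity $R_{f+tg}-R_f=R_{f+tg}(T_{f+tg}-T_f)R_f$ and continuity, the derivative of $R_fu$ with respect to $f$ in the direction $g$ is $R_f(\partial_gT_f)R_fu$. By induction, all the derivatives of $(f,u)\mapsto R_fu$ exist and are finite sums of compositions of $R$ with derivatives of $T$. So this map is smooth tame; compare \cite[Theorems I.5.3.1 and II.3.1.1]{Ham}.

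By Lemma~\ref{lem:formal}, $p_f$ is a real analytic function of the $r$-jet of $f$. It takes values in a Banach space of polynomial families on which all the norms $\|\cdot\|_j$ are equivalent. So $f\mapsto p_f$ is smooth tame, and by \eqref{eq:h} so is $f\mapsto h_f$ near $f_0$. Since $h_f$ is characterized intrinsically by Theorem~\ref{thm:A}(2), this holds on all of $\cN^\infty$.

Finally, near $f_0$ the norms $\|f\|_r$ and $\|p_f\|_r$ are bounded, and \eqref{eq:comp} gives $\|T_fp_f-p_f\|_j\le C_j(1+\|f\|_j)$. With \eqref{eq:R}, we get $\|h_f\|_j\le C_j(1+\|f\|_j)$ for $j\ge r$. The case $j<r$ follows from the case $j=r$.
\end{proof}

\appendix
\section{A lemma on Birkhoff sums}
The following is a form of a lemma of Peres \cite{Pe}.

\begin{lemma}\label{lem:peres}
Let $\phi_m$ be the Birkhoff sums of a continuous function under a continuous self-map of a compact space $Y$, and let $\beta=\lim\frac1m\max\phi_m$. Then there is $y\in Y$ with $\phi_m(y)\ge\beta m$ for all $m\ge0$.
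\end{lemma}
\begin{proof}
Otherwise, by compactness, there are $N$ and $\epsilon>0$ such that every $y$ satisfies $\phi_m(y)\le\beta m-\epsilon$ for some $1\le m\le N$. Cutting any orbit into such pieces gives $\max\phi_m\le\beta m-\epsilon m/N+O(1)$. This contradicts the definition of $\beta$.
\end{proof}

\end{document}
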